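\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\phi{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\dist}{dist}

\title[Slow rational maps]{The smallest growth rate of the spherical derivative under iteration of a rational map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barrett and Eremenko asked how slowly the spherical derivatives of the iterates of a rational map of degree $d$ can grow. We prove that the infimum of the exponential rate is $\frac12\log d$ if and only if $d$ is a perfect square, and that it is $\frac12\log d+O(d^{-1/2})$ in general. We find the exact lower limit at infinity in moduli space of this rate, and of the Lyapunov exponent, in every degree. The lower bounds come from an integral along a lemniscate. We also answer their question about rational maps with Lipschitz constant $2$.
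\end{abstract}
\maketitle

\section{Introduction}

A rational map $f$ of degree $d\ge2$ covers the Riemann sphere $d$ times. A comparison of areas therefore shows that its spherical derivative
\[
\|f'\|(z):=|f'(z)|\,\frac{1+|z|^2}{1+|f(z)|^2}
\]
satisfies $K(f):=\max\|f'\|\ge\sqrt d$. Applied to the iterates $f^n$, this gives
\begin{equation}\label{eq:trivial}
\chi(f):=\lim_{n\to\infty}\frac1n\log K(f^n)\ge\frac12\log d.
\end{equation}
D'Ambra and Gromov \cite{DG} proposed the study of the \emph{slow} maps in a given class, those for which the derivatives of the iterates grow as little as possible. For rational maps of a given degree, Barrett and Eremenko \cite[item 3]{BE} asked for the value of
\[
\chi_d:=\inf\{\chi(f):\deg f=d\}.
\]

Our main result (Theorem \ref{th:main}) is that $\chi_d=\frac12\log d$ when $d$ is a perfect square, and that
\[
\sqrt d<e^{\chi_d}<\sqrt d+\tfrac32
\]
for all other $d$. We do not obtain the exact value of $\chi_d$ in the second case. We do obtain, in every degree, the exact lower limit of $\chi(f)$ as $f$ tends to infinity in moduli space, together with that of the Lyapunov exponent (Theorem \ref{th:infinity}). In Theorem \ref{th:two} we show that $K(f)=2$ cannot occur in degrees $3$ and $4$, which was also left open in \cite[item 1]{BE}.

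It was shown in \cite{BE} that $\chi_d\le\frac12\log d+O(1)$, and that equality in \eqref{eq:trivial} never holds for an individual map. The Latt\`es maps, which minimize the Lyapunov exponent, have $\chi(f)\ge\log d$ \cite{BE}, and so do all polynomials \cite{EL}. We know of no degree for which $\chi_d$ had been computed.

The qualitative behavior of multipliers under degeneration is well understood. Luo \cite{Luo} and Favre and Rivera-Letelier \cite{FRL} showed that when the multipliers stay bounded, the non-Archimedean limit has its Julia set in a segment and acts there by piecewise affine branches. It is also proved in \cite{FRL} that a meromorphic family with such a limit has $\chi$ bounded, and that these limits are characterized by a vanishing non-Archimedean Lyapunov exponent. See \cite{Fav} for an account, and \cite{FG} for the passage from complex sequences to non-Archimedean maps. The piecewise affine picture in Lemma \ref{le:branches} is thus due to these authors. Our contribution is the sharp constants. Since they require estimates for the complex maps themselves, we derive the picture directly, without Berkovich spaces.

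The extremal maps belong to the families of McMullen \cite{McM} and of Qiu, Yang, and Yin \cite{QYY}. For square degrees, however, we need the borderline exponents that are excluded in their construction of Cantor sets of circles. For the lower bounds we control the logarithmic length $\int|dz|/|z|$ of a contour in terms of the degree alone, and we evaluate each of two coprime polynomials at the zeros of the other. Both devices are used in \cite{FHRT} to estimate solutions of B\'ezout's identity.

The constants $C_1$ and $C_2$ below depend only on the degree of the map to which they refer.

\section{Preliminaries and statement of the results}

Let $\Rat_d$ be the space of rational maps of degree $d\ge2$. A sequence in $\Rat_d$ \emph{degenerates} if no subsequence can be made to converge in $\Rat_d$ by conjugating its terms with M\"obius transformations. We write $\lambda$ for normalized arc length on the unit circle, $\C^*=\C\setminus\{0\}$, and $t^+=\max(t,0)$. Preimages are counted with multiplicity.

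If $f=P/Q$ with $P$ and $Q$ coprime, then $F(x,y)=(y^dP(x/y),y^dQ(x/y))$ is a \emph{lift} of $f$. We use the following known facts.

\begin{enumerate}
\item[(A)] The Green function $\cG=\lim d^{-n}\log\|F^n\|$ is continuous on $\C^2\setminus\{0\}$ and satisfies $\cG(cX)=\cG(X)+\log|c|$ and $\cG\circ F=d\,\cG$. The function $U(z):=\cG(z,1)$ is subharmonic, and its Riesz measure is the measure of maximal entropy $\mu=\mu_f$. This is an invariant probability measure without atoms, and
\begin{equation}\label{eq:balanced}
\int\sum_{f(z)=w}u(z)\,d\mu(w)=d\int u\,d\mu,\qquad u\in L^1(\mu).
\end{equation}
See \cite{HP}.

\item[(B)] The measure $\mu_f$ (in the weak topology) and the \emph{Lyapunov exponent} $L(f):=\int\log\|f'\|\,d\mu_f$ depend continuously on $f\in\Rat_d$ \cite{Man83,Man88}.

\item[(C)] We have $L(f)\ge\frac12\log d$, with equality exactly for Latt\`es maps (\cite{Zdu}; see also \cite[Theorem 4]{BE}).

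\item[(D)] By a theorem of Przytycki \cite[Theorem P]{BE}, $\chi(f)$ is the supremum of $\frac1n\log\|(f^n)'\|(z)$ over all $n\ge1$ and all $z$ with $f^n(z)=z$. Moreover, $\chi(f)>\frac12\log d$ for every $f$ \cite{BE}.
\end{enumerate}

Since repelling cycles persist under perturbation, (D) shows that $\chi$ is lower semicontinuous. The invariance of $\mu$ gives $L\le\chi$. Neither $L$ nor $\chi$ changes if the spherical metric is replaced by another continuous positive conformal metric. In particular, both are invariant under conjugation.

Put $s=\lfloor\sqrt d\rfloor$ and write $d=e_1+\dots+e_s$, where the integers $e_j$ differ from one another by at most $1$. Define
\[
m_d:=\max_j e_j=\Big\lceil\frac ds\Big\rceil\quad\mbox{and}\quad \ell_d:=\frac1d\sum_{j=1}^se_j\log e_j.
\]

\begin{Theorem}\label{th:main}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] If $d=m^2$ for an integer $m$, then $\chi_d=\frac12\log d$. The infimum is not attained, and it is approached as $a\to0^+$ by the maps
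\begin{equation}\label{eq:fa}
f_a(z)=z^m\prod_{j=1}^{m-1}\big(1+a^jz^{2m}\big)^{(-1)^j}.
\end{equation}
\item[(ii)] If $d$ is not a perfect square, then
\[
\tfrac12\log d<\chi_d\le\log m_d<\log\big(\sqrt d+\tfrac32\big).
\]
\end{enumerate}
\end{Theorem}

This will follow from the next result.

\begin{Theorem}\label{th:infinity}
If $d\ge4$, then every degenerating sequence $(f_\nu)$ in $\Rat_d$ satisfies
\[
\liminf_{\nu\to\infty}\chi(f_\nu)\ge\log m_d\quad\mbox{and}\quad\liminf_{\nu\to\infty}L(f_\nu)\ge\ell_d,
\]
and there is one for which $\chi(f_\nu)\to\log m_d$ and $L(f_\nu)\to\ell_d$. If $d=2$ or $3$, then $\chi$ and $L$ tend to infinity along every degenerating sequence.
\end{Theorem}

The assertion about $d=2,3$ can also be obtained from \cite{FG,FRL}. Both theorems are proved in Section \ref{se:proofs}. The arithmetic of $d$ enters through the following notion: a list $(d_1,\dots,d_k)$ of positive integers is \emph{admissible} if
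\begin{equation}\label{eq:admissible}
k\ge2,\qquad\sum_{j=1}^kd_j=d,\qquad\sum_{j=1}^k\frac1{d_j}\le1.
\end{equation}
Every entry of such a list is at least $2$.

\section{Separating the numerator from the denominator}

For $f=P/Q\in\Rat_d$, let
\[
h(z):=\frac{zf'(z)}{f(z)}\quad\mbox{and}\quad\Gamma:=\{z\in\C^*:|f(z)|=1\}.
\]
The function $h$ is finite at $0$ and at $\infty$, and its poles are the roots of $PQ$ in $\C^*$. Hence $h$ is bounded on the lemniscate $\Gamma$. For a Borel set $E\subset\Gamma$, the change of variable $w=f(z)$ gives
\begin{equation}\label{eq:count}
\frac1{2\pi}\int_E|h|\,\frac{|dz|}{|z|}=\int\#\big(E\cap f^{-1}(w)\big)\,d\lambda(w).
\end{equation}
The same change of variable identifies the two integrals in the definition
\begin{equation}\label{eq:H}
H(f):=\frac1{2\pi}\int_\Gamma|h|\log|h|\,\frac{|dz|}{|z|}=\int\sum_{f(z)=w}\log|h(z)|\,d\lambda(w).
\end{equation}
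For a polynomial $A(z)=\sum a_jz^j$, set $[A]_r:=\max_j|a_j|r^j$. The next lemma says that $P$ and $Q$ cannot both suffer heavy cancellation at the same point unless $H(f)$ is large.

\begin{Lemma}\label{le:separation}
We have $H(f)\ge-C_1$, and for every $z\in\C^*$,
\[
\max\big(|P(z)|,|Q(z)|\big)\ge e^{-2dH(f)-C_2}\max\big([P]_{|z|},[Q]_{|z|}\big).
\]
\end{Lemma}

\begin{proof}
The set $\Gamma$ lies on the real algebraic curve $|P|^2=|Q|^2$, so almost every line meets it in at most $2d$ points. By the Cauchy--Crofton formula,
\begin{equation}\label{eq:crofton}
\operatorname{length}(\Gamma\cap D)\le2\pi dr\quad\mbox{for every disk $D$ of radius $r$}.
\end{equation}
In particular, the integral of $|dz|/|z|$ over $\Gamma\cap\{e^n\le|z|\le e^{n+1}\}$ is at most $2\pi ed$ for each $n\in\Z$.

We first bound the negative part of the integrand in \eqref{eq:H}. Let $a$ run through the nonzero roots of $PQ$, of which there are at most $2d$. Then $h$ is an integer plus a sum of terms $\pm z/(z-a)$. Each such term is within $2e^{-|\log|z/a||}$ of an integer if $|\log|z/a||\ge1$. Since $\dist(|h|,\Z)\le\frac12$ in any case,
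\[
\dist(|h(z)|,\Z)\le2\sum_ae^{-|\log|z/a||},\qquad z\in\Gamma.
\]
For $0\le x\le1$ we have $-x\log x\le\min(\sqrt x,\sqrt{1-x})$. So the negative part of $|h|\log|h|$ is at most $\sqrt2\sum_ae^{-|\log|z/a||/2}$. Summing over the annuli $\{e^n\le|z|\le e^{n+1}\}$, we find a constant $C_1$ such that
\begin{equation}\label{eq:part}
H(f)\ge\frac1{2\pi}\int_E|h|\log|h|\,\frac{|dz|}{|z|}-C_1
\end{equation}
for every Borel set $E\subset\Gamma$. Taking $E$ empty gives the first assertion.

Multiplying the variable by a nonzero constant does not change $H(f)$. For the second assertion we may thus assume that $z=1$ and $\max([P]_1,[Q]_1)=1$. Put
\[
\delta=\max(|P(1)|,|Q(1)|)\quad\mbox{and}\quad\eta=3(4\delta)^{1/d}.
\]
It suffices to prove that
\begin{equation}\label{eq:eta}
\log(1/\eta)\le2H(f)+2C_1+4d.
\end{equation}
This is clear if $\eta>\frac12$, so suppose that $\eta\le\frac12$.

One of the coefficients of $P$ or $Q$ has modulus $1$. Hence $[P-wQ]_1\ge1$ for all $w$ in some half of the unit circle. Fix such a $w$ and write $P-wQ=c\prod(z-z_j)$. If every root satisfied $|1-z_j|\ge\eta$, we would have $1+|z_j|\le(3/\eta)|1-z_j|$, and then
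\[
1\le|c|\prod(1+|z_j|)\le(3/\eta)^d\,|P(1)-wQ(1)|\le(3/\eta)^d\,2\delta=\tfrac12.
\]
Therefore $f$ takes the value $w$ on $E:=\Gamma\cap\{|z-1|<\eta\}$. By \eqref{eq:count} and \eqref{eq:crofton},
\[
\frac1{2\pi}\int_E|h|\,\frac{|dz|}{|z|}\ge\frac12\quad\mbox{and}\quad\frac1{2\pi}\int_E\frac{|dz|}{|z|}\le2d\eta.
\]
Inserting the inequality $x\log x\ge x\log(1/\eta)-1/\eta$ into \eqref{eq:part} gives $H(f)\ge\frac12\log(1/\eta)-2d-C_1$, which is \eqref{eq:eta}.
\end{proof}

\section{The lemniscate inequality}

In a well chosen coordinate, $H(f)$ is controlled by the Lyapunov exponent. The formula
\[
G(x/y):=\cG(x,y)-\log\max(|x|,|y|)
\]
defines a continuous function on the sphere, and $G(z)=U(z)-\log^+|z|$ on $\C$. We say that $f$, together with its lift, is \emph{normalized} if
\[
G\ge0\quad\mbox{and}\quad G(0)=G(\infty)=0.
\]
The existence of such a coordinate follows from Auerbach's classical determinant argument.

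\begin{Lemma}\label{le:normal}
Every $f\in\Rat_d$ is conjugate to a normalized map.
\end{Lemma}

\begin{proof}
The set $S=\{\cG=0\}$ is compact and meets every complex line through the origin. Choose $X,Y\in S$ for which $|\det(X,Y)|$ is largest. If $Z=xX+yY\in S$, then consideration of $\det(Z,Y)$ and $\det(X,Z)$ shows that $|x|,|y|\le1$. By homogeneity, $\cG(xX+yY)\ge\log\max(|x|,|y|)$ for all $(x,y)\ne(0,0)$, with equality at $(1,0)$ and $(0,1)$. Now write $F$ in the basis $X,Y$.
\end{proof}

The iterates of a normalized map are normalized, with the same $U$ and $G$. The identity $\cG\circ F=d\,\cG$ reads
\begin{equation}\label{eq:functional}
d\,U(z)=\log\max\big(|P(z)|,|Q(z)|\big)+G(f(z)).
\end{equation}
The computation in the next proof is of the same kind as Przytycki's formula for the Lyapunov exponent of a polynomial \cite{Prz}.

\begin{Lemma}\label{le:lemniscate}
If $f$ is normalized, then
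\[
d\,L(f)\ge H(f)+\max\big\{G(f(0)),G(f(\infty))\big\}.
\]
\end{Lemma}

\begin{proof}
Fix $a\in\C$. The mean of $U$ over the circle $|z-a|=r$ is $\log r+o(1)$ as $r\to\infty$, because $G(\infty)=0$. By Jensen's formula it also equals $U(a)+\int\log^+(r/|w-a|)\,d\mu(w)$. Monotone convergence gives $U(a)=\int\log|w-a|\,d\mu(w)$. Hence the logarithm of the modulus of a nonzero rational function is in $L^1(\mu)$, and
\begin{equation}\label{eq:potential}
\int\log|w-a|\,d(\mu-\lambda)(w)=G(a).
\end{equation}

With $\beta(z)=\log(|z|+1/|z|)$ we have
\begin{equation}\label{eq:coboundary}
\log\|f'\|=\log|h|+\beta-\beta\circ f,
\end{equation}
and so $L(f)=\int\log|h|\,d\mu$. The rational function
\[
N(w):=\prod_{f(z)=w}h(z)
\]
is not identically zero and has no poles in $\C^*$. Thus $N(w)=cw^n\prod(w-v_j)$ with $n\in\Z$ and $v_j\in\C^*$. From \eqref{eq:balanced}, \eqref{eq:H}, \eqref{eq:potential}, and $G(0)=0$, we get
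\[
d\,L(f)-H(f)=\int\log|N|\,d(\mu-\lambda)=\sum_jG(v_j).
\]
All the terms of this sum are nonnegative. If $f(0)\in\{0,\infty\}$, then $G(f(0))=0$. Otherwise $h(0)=0$, and $f(0)$ is one of the $v_j$. The same argument applies to $f(\infty)$.
\end{proof}

It follows that when $L(f)$ is bounded and $\max G$ is large, the potential $U$ is nearly radial.

\begin{Corollary}\label{co:radial}
Let $f$ be normalized and let $T=\max G$. For each $n\ge1$ there is a constant $C(d,n)$ such that
\[
|U(z)-U(z')|\le d^{-n}T+C(d,n)\big(1+L(f)\big)\quad\mbox{whenever }|z|=|z'|.
\]
\end{Corollary}

\begin{proof}
Write $F^n(z,1)=(P_n(z),Q_n(z))$. Lemma \ref{le:lemniscate} gives $H(f^n)\le d^nnL(f)$. By Lemma \ref{le:separation} and the triangle inequality, on any circle $|z|=r$ the function
\[
\log\max(|P_n(z)|,|Q_n(z)|)-\log\max([P_n]_r,[Q_n]_r)
\]
lies between $-2nd^{2n}L(f)-C_2(d^n)$ and $\log(d^n+1)$. Apply \eqref{eq:functional} to $f^n$ and use $0\le G\le T$.
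\end{proof}

\section{Constructing slow maps}\label{se:construction}

Fix an admissible list $(d_1,\dots,d_k)$ and let $\sigma=\sum1/d_j\le1$. Define $0=x_0<x_1<\dots<x_k=1$ by $x_j-x_{j-1}=1/(\sigma d_j)$. For $T>0$, put $R=e^T$ and
\begin{equation}\label{eq:family}
f_T(z)=z^{d_1}\prod_{j=1}^{k-1}(1+u_j)^{(-1)^j},\qquad u_j=\Big(\frac z{R^{x_j}}\Big)^{d_j+d_{j+1}}.
\end{equation}
Different factors vanish on different circles, so nothing cancels. The numerator and denominator have degrees $d$ and $d-d_k$, in some order. Thus $f_T\in\Rat_d$, the origin is a superattracting fixed point, and $f_T(\infty)\in\{0,\infty\}$.

The map $f_T$ is nearly a monomial except near the $k-1$ circles $|z|=R^{x_j}$. It expands more near these circles, but we will see that an orbit can visit them only rarely.

\begin{Proposition}\label{pr:upper}
We have
\[
\limsup_{T\to\infty}\chi(f_T)\le\log\max_jd_j\quad\mbox{and}\quad\limsup_{T\to\infty}L(f_T)\le\frac1d\sum_jd_j\log d_j.
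\]
Moreover, $(f_{T_\nu})$ degenerates whenever $T_\nu\to\infty$.
\end{Proposition}

\begin{proof}
Write $f=f_T$ and $t(z)=T^{-1}\log|z|$. We use the metric
\[
\rho=\frac{|dz|}{\max(1,|z|,|z|^2/R)}=e^{-\Theta(z)}\frac{|dz|}{|z|},\qquad\Theta(z)=T\dist(t(z),[0,1]).
\]
It is continuous and positive on the sphere, and $z\mapsto R/z$ is an isometry. The norm of the derivative of $f$ in this metric is
\[
Df=|h|\,e^{\Theta-\Theta\circ f}.
\]

Let
\[
\tau(t)=d_1t+\sum_{j=1}^{k-1}(-1)^j(d_j+d_{j+1})(t-x_j)^+.
\]
The successive slopes of $\tau$ are $d_1,-d_2,d_3,\dots$. For $0\le j\le k$, the value $\tau(x_j)$ is $0$ when $j$ is even and $1/\sigma\ge1$ when $j$ is odd. It follows that
\begin{equation}\label{eq:outward}
\dist(\tau(t),[0,1])\ge\dist(t,[0,1])\quad\mbox{for all }t\in\R.
\end{equation}

Fix $0<\eps<1$ and any $B\ge1$ with $2d^2e^{-B}\le\eps$. For large $T$ the annuli
\[
V_j=\big\{z:\big|\log|z|-Tx_j\big|\le B\big\},\qquad1\le j\le k-1,
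\]
are disjoint and lie in $\{1<|z|<R\}$. Let $V$ be their union, and let $W_1,\dots,W_k$ be the components of its complement in the sphere, in order of increasing $|z|$.

Outside $V$, each $u_j$ satisfies $\min(|u_j|,1/|u_j|)\le e^{-B}$. Therefore $\log|1+u_j|$ is within $2e^{-B}$ of $\log^+|u_j|$, and $u_j/(1+u_j)$ is within $2e^{-B}$ of $0$ or $1$, according as $|u_j|<1$ or $|u_j|>1$. On $W_j\cap\C^*$ we thus have
\begin{equation}\label{eq:monomial}
\big|h-(-1)^{j-1}d_j\big|\le\eps\quad\mbox{and}\quad\big|\log|f(z)|-T\tau(t(z))\big|\le\eps.
\end{equation}
Together with \eqref{eq:outward} this gives $\Theta-\Theta\circ f\le\eps$ there, and so
\begin{equation}\label{eq:good}
\log Df\le\log d_j+2\eps\quad\mbox{on }W_j.
\end{equation}

On $V_j$, put $z=R^{x_j}u$, so that $\rho=|du|/|u|$. Then
\[
f(z)=R^{\tau(x_j)}\big(u^{-d_j}+u^{d_{j+1}}\big)^{(-1)^j}E_T(u),
\]
where $E_T\to1$ locally uniformly on $\C^*$. For even $j$ the function $f$, and for odd $j$ the function $R/f$, is therefore bounded together with its derivative in $u$, uniformly for $e^{-B}\le|u|\le e^B$ and large $T$. Recall that $\rho\le|dz|$ and that $z\mapsto R/z$ is an isometry. In view of \eqref{eq:good}, we obtain a constant $M>1$, depending on $B$ but not on $T$, such that $Df\le M$ on the whole sphere and every point of $f(V)$ is within $\rho$-distance $M$ of $\{0,\infty\}$.

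The set $\{0,\infty\}$ is mapped into itself, and its $\rho$-distance from $V$ is at least $T/d-B$. Hence, if $z\in V$ and $f^n(z)\in V$ for some $n\ge1$, then
\[
M^n\ge T/d-B.
\]
Let $n_T$ be the least positive integer satisfying this inequality, and note that $n_T\to\infty$. An orbit segment of length $n$ visits $V$ at most $1+n/n_T$ times. By \eqref{eq:good},
\[
\chi(f)\le\log\max_jd_j+2\eps+\frac{\log M}{n_T}.
\]
Letting $T\to\infty$ and then $\eps\to0$ proves the first estimate.

The sets $f^{-n}(V)$, $0\le n<n_T$, are disjoint, so $\mu(V)\le1/n_T$. On the convex domain $\exp^{-1}(W_j)$, take a branch $\Phi(\zeta)$ of $\log f(e^\zeta)$. By \eqref{eq:monomial}, the real part of $\Phi'$ does not vanish, so $\Phi$ is injective. Also by \eqref{eq:monomial}, $\Phi(\zeta+2\pi i)=\Phi(\zeta)\pm2\pi id_j$. Thus, on $W_j\cap\C^*$, the map $f$ is the $d_j$th power of an injective function. Now \eqref{eq:balanced} gives $\mu(W_j)\le d_j/d$, and
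\[
L(f)=\int\log Df\,d\mu\le\frac1d\sum_jd_j\log d_j+2\eps+\frac{\log M}{n_T}.
\]
This proves the second estimate.

Since $\mu(V)\to0$, we have in fact $\mu(W_j)\to d_j/d$ for each large fixed $B$. We may therefore let $B$ tend to infinity so slowly with $T$ that the round disks $W_1$ and $W_k$ both have mass at least $1/d$ for large $T$. They are separated by the annulus $V_1$, whose modulus tends to infinity. After any M\"obius conjugations, one of the two disks shrinks to a point along a subsequence. If the conjugated maps converged in $\Rat_d$, then by (B) the measure of the limit would have an atom, contrary to (A).
\end{proof}

\section{Interlude---Lipschitz constant two}

Before turning to the lower bounds, we answer the question of \cite{BE} about a single map. The inequality $K(f)\ge2$ is known, even for smooth maps of degree at least $2$ \cite{Gro}. The first half of the proof below is the center of mass argument behind that inequality.

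\begin{Theorem}\label{th:two}
If $f$ is a rational map of degree $d\ge2$ with $K(f)\le2$, then $f$ is $z\mapsto z^2$, composed on both sides with rotations of the sphere. In particular, $K(f)>2$ whenever $d\ge3$.
\end{Theorem}

\begin{proof}
Identify the Riemann sphere with the unit sphere in $\R^3$. We claim that there are points $x,x'$ at distance at most $\pi/2$ with $f(x')=-f(x)$. If not, then $\langle x,x'\rangle<0$ whenever $f(x')=-f(x)$. The continuous $\R^3$-valued function
\[
b(y)=-\sum_{f(x')=-y}x'
\]
then satisfies $\langle x,b(f(x))\rangle>0$ for all $x$. So $b$ has no zeros, and $(b/|b|)\circ f$ is homotopic to the identity. This is impossible, because its degree is a multiple of $d$.

The shortest arc from $x$ to $x'$ is mapped to a path of length at most $\pi$ joining two antipodal points. Hence the arc has length $\pi/2$, and its image is half of a great circle, traversed with constant speed $2$. After rotations of the source and the target, $f(e^{i\theta})=e^{2i\theta}$ for $0\le\theta\le\pi/2$. By the identity theorem, $f(z)=z^2$.
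\end{proof}

\section{Degenerating sequences}\label{se:degenerate}

In this section we prove that no degeneration does better than those of Section \ref{se:construction}.

\begin{Proposition}\label{pr:lower}
Let $(f_\nu)$ be a degenerating sequence in $\Rat_d$ for which $L(f_\nu)$ is bounded. Then there is an admissible list $(d_1,\dots,d_k)$ such that, along a subsequence,
\[
\liminf_{\nu\to\infty}L(f_\nu)\ge\frac1d\sum_jd_j\log d_j\quad\mbox{and}\quad\liminf_{\nu\to\infty}\chi(f_\nu)\ge\log\max_jd_j.
\]
\end{Proposition}

By Lemma \ref{le:normal} we may assume that the maps are normalized. We omit the index $\nu$ from $f,F,P,Q,h,U,G$ and from $T:=\max G$, and we pass to subsequences freely.

First, $T\to\infty$. Indeed, in the maximum norm of $\C^2$, the identity $\cG\circ F=d\,\cG$ gives $e^{-T}\le\|F(X)\|\le e^{dT}$ for $\|X\|=1$. If $T$ were bounded along a subsequence, a further subsequence of the lifts would converge to the lift of a map of degree $d$.

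Put $t(z)=T^{-1}\log|z|$. Let $T\phi_\nu(t)$, $Tp_\nu(t)$, and $Tq_\nu(t)$ be the means of $U$, $\log|P|$, and $\log|Q|$ over the circle $t(z)=t$. These are convex functions of $t$. Since $t^+\le\phi_\nu(t)\le t^++1$, the slopes of $\phi_\nu$ lie in $[0,1]$. Corollary \ref{co:radial}, in which $n$ is arbitrary, shows that
\begin{equation}\label{eq:radial}
U(z)=T\phi_\nu(t(z))+o(T)\quad\mbox{uniformly on }\C^*.
\end{equation}

If $P=c\prod(z-a)$, then $Tp_\nu(t)=\log|c|+\sum_a\max(Tt,\log|a|)$. Thus $p_\nu$ is piecewise affine with integer slopes in $[0,d]$, and
\begin{equation}\label{eq:upperP}
\log|P(z)|\le Tp_\nu(t(z))+d\log2.
\end{equation}
We may assume that the number of nonzero roots $a$ of $P$ is constant and that each $t(a)$ converges in $[-\infty,\infty]$. Call the finite limits \emph{$P$-levels}. Uniformly for $t(z)$ in a compact set containing no $P$-level,
\begin{equation}\label{eq:awayP}
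\log|P(z)|=Tp_\nu(t(z))+o(1)\quad\mbox{and}\quad\frac{zP'(z)}{P(z)}=p_\nu'(t(z))+o(1).
\end{equation}
The same definitions and formulas apply to $Q$. A \emph{level} is a $P$-level or a $Q$-level.

\begin{Lemma}\label{le:limit}
Along a subsequence, $\phi_\nu,p_\nu,q_\nu$ converge locally uniformly to finite functions $\phi,p,q$. Set
\[
g(t)=\phi(t)-t^+,\qquad\psi=\max(p,q),\qquad\tau=p-q.
\]
Then:
\begin{enumerate}
\item[(i)] $0\le g\le g(0)=1$, and $I:=\{g>0\}$ is an open interval.
\item[(ii)] $\psi(t)\ge dt^+$, with equality for $|t|\ge d+1$.
\item[(iii)] $d\phi=\psi+g\circ\tau$.
\item[(iv)] If $t$ is a level, then $\tau(t)\notin I$. Moreover, $\tau<0$ at the $P$-levels and $\tau>0$ at the $Q$-levels.
\end{enumerate}
\end{Lemma}

\begin{proof}
The convergence of $\phi_\nu$ along a subsequence follows from the Arzel\`a--Ascoli theorem. The function $\phi_\nu(t)-t^+$ is nondecreasing for $t\le0$ and nonincreasing for $t\ge0$. By \eqref{eq:radial} and the definition of $T$, its maximum tends to $1$. This proves (i).

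Let $\psi_\nu=\max(p_\nu,q_\nu)$. Evaluating $\cG\circ F=d\,\cG$ at $(0,1)$ and $(1,0)$ shows that $\psi_\nu(t)$ equals $-G(f(0))/T$ near $-\infty$ and $dt-G(f(\infty))/T$ near $+\infty$. By Lemmas \ref{le:separation} and \ref{le:lemniscate}, both $G(f(0))$ and $G(f(\infty))$ are bounded. Convexity and \eqref{eq:functional} now give
\[
dt^+-o(1)\le\psi_\nu(t)\le d\phi_\nu(t)\le dt^++d.
\]
The slopes of $\psi_\nu$ are integers. A positive slope at a point $t\le-d-1$ would force $\psi_\nu(0)\ge d+1-o(1)$. Hence, for large $\nu$, the function $\psi_\nu$ is constant for $t\le-d-1$. In the same way, $\psi_\nu(t)-dt$ is constant for $t\ge d+1$. So a subsequence of $\psi_\nu$ converges to a function $\psi$ satisfying (ii).

Since $G(0)=G(\infty)=0$, formula \eqref{eq:functional} shows that
\begin{equation}\label{eq:atzeros}
\begin{split}
d\,U(a)&=\log|Q(a)|\quad\mbox{if }P(a)=0,\\
d\,U(b)&=\log|P(b)|\quad\mbox{if }Q(b)=0.
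\end{split}
\end{equation}
Suppose that $p_\nu(0)\to-\infty$ along a subsequence. Then $p_\nu\to-\infty$ locally uniformly and $q_\nu\to\psi$. As $\psi$ is not affine, $Q$ has a root $b$ with $t(b)$ bounded. By \eqref{eq:upperP} and \eqref{eq:atzeros}, $U(b)<0$ for large $\nu$, which contradicts $G\ge0$. The same argument applies to $q_\nu(0)$. Thus $p_\nu$ and $q_\nu$ have finite limits along a subsequence.

If $t$ is not a level, put $z=e^{Tt}$ in \eqref{eq:functional} and divide by $T$. By \eqref{eq:awayP} we have $t(f(z))\to\tau(t)$, and \eqref{eq:radial} gives (iii) at $t$. It holds at the levels by continuity.

Finally, let $t$ be a $P$-level. From \eqref{eq:radial}, \eqref{eq:atzeros}, and \eqref{eq:upperP} for $Q$, we get $d\phi(t)\le q(t)$. Since $\psi=q+\tau^+$, (iii) yields $\tau(t)^++g(\tau(t))\le0$. So $\tau(t)\le0$ and $\tau(t)\notin I$. As $0\in I$, we have $\tau(t)<0$. The argument for $Q$-levels is symmetric.
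\end{proof}

\begin{Lemma}\label{le:branches}
The interval $I$ is bounded, and $\tau^{-1}(I)$ is a union of disjoint open intervals $I_1,\dots,I_k\subset I$ that contain no levels. Each $I_j$ is mapped affinely onto $I$ with slope $\pm d_j$, and the list $(d_1,\dots,d_k)$ is admissible.
\end{Lemma}

\begin{proof}
Parts (ii) and (iii) of Lemma \ref{le:limit} give $dg\ge g\circ\tau$, and hence $\tau^{-1}(I)\subset I$. The function $\tau$ has finitely many affine pieces, so $\tau^{-1}(I)$ has finitely many components $I_1,\dots,I_k$. By (iv) they contain no levels. Thus $p$ and $q$ are affine on $I_j$, and $\tau$ has an integer slope $\pm d_j$ there, with $d_j\ge0$.

A finite endpoint of $I_j$ is mapped to an endpoint of $I$. If $d_j$ were $0$, we would therefore have $I_j=\R$, and $\psi$ would be affine, contrary to (ii). So $d_j\ge1$ and $\tau(I_j)=I$. In particular, $\tau$ has exactly one zero $t_j$ in each $I_j$, and no other zeros.

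The slope of $\psi=q+\tau^+$ jumps by $d_j$ at $t_j$. Where $\tau>0$, we have $\psi=p$ and there is no $P$-level. Where $\tau<0$, we have $\psi=q$ and there is no $Q$-level. Thus $\psi$ has no other corners, and (ii) gives $\sum d_j=d$.

If $k=1$, then $\psi$ has a single corner, so $\psi(t)=dt^+$ by (ii). Then (iii) at $t=0$ gives $d=g(\tau(0))\le1$, which is false. Hence $k\ge2$, and this rules out $I=\R$. If $I$ were a half-line, it would contain the disjoint half-lines $I_1$ and $I_2$, which is impossible. So $I$ is bounded, and comparing lengths gives $\sum1/d_j\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:lower}]
For $J\subset\R$, write $\cA(J)=\{z\in\C^*:t(z)\in J\}$. Let $J\subset I_j$ be a compact interval, and let $J'$ be a compact subset of the interior of $\tau(J)$. We claim that:
\begin{enumerate}
\item[(a)] $|h|\to d_j$ uniformly on $\cA(J)$.
\item[(b)] For large $\nu$, every $w\in\cA(J')$ has exactly $d_j$ preimages in $\cA(J)$.
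\end{enumerate}
Indeed, for large $\nu$ the map $f$ has no zeros or poles in $\cA(J)$. By \eqref{eq:awayP}, we have $h\to\tau'=\pm d_j$ and $t(f(z))-\tau(t(z))\to0$ uniformly there. So $|f|<|w|$ on one boundary circle and $|f|>|w|$ on the other. The winding number of $f-w$ is $0$ on the first circle and $\pm d_j$ on the second, and (b) follows from the argument principle.

Apply this with $J'=\{0\}$ and with $J$ a small interval around $t_j$, for each $j$. Since $\sum d_j=d$, we have accounted for all the preimages of every point of the unit circle. By \eqref{eq:H}, $H(f)\to\sum d_j\log d_j$. Lemma \ref{le:lemniscate} now gives the estimate for $L$.

For the estimate on $\chi$, choose $j$ with $d_j$ largest, choose $l\ne j$, and fix $n\ge2$. Let $\theta_j:\overline I\to\overline{I_j}$ and $\theta_l:\overline I\to\overline{I_l}$ be the inverse branches of $\tau$. Let $y_0$ be the fixed point of the contraction $\theta_j^n\circ\theta_l$, and put $y_r=\tau^r(y_0)$. Then
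\[
y_0,\dots,y_{n-1}\in\overline{I_j},\qquad y_n\in\overline{I_l},\qquad y_{n+1}=y_0.
\]
Suppose that all these points are endpoints of $I$. An endpoint of $I$ cannot lie in both $\overline{I_j}$ and $\overline{I_l}$, so $y_0=y_1\ne y_n$. This is absurd, since $y_0=y_1$ makes the orbit constant. Hence one of the points lies in $I$. Pulling back around the cycle, we see that $y_0,\dots,y_{n-1}\in I_j$ and $y_n\in I_l$.

Take $\eta>0$ so small that each $J_r=[y_r-\eta,y_r+\eta]$ lies in $\tau^{-1}(I)$. Since $d_j,d_l\ge2$, the interval $J_{r+1}$ lies in the interior of $\tau(J_r)$. Fix $0<\eps<1$ and a large $\nu$. By (b), for every $M\ge1$ there is a point $z\in\cA(J_0)$ whose orbit passes $M$ times through $\cA(J_0),\dots,\cA(J_n)$ and returns to $\cA(J_0)$. By (a) and \eqref{eq:coboundary},
\[
\big\|(f^{M(n+1)})'\big\|(z)\ge c_\nu\big((d_j-\eps)^n(d_l-\eps)\big)^M,
\]
where $c_\nu>0$ does not depend on $M$, because $\beta$ is bounded on $\cA(J_0)$. As $d_l-\eps>1$, it follows that
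\[
\liminf_{\nu\to\infty}\chi(f_\nu)\ge\frac n{n+1}\log(d_j-\eps).
\]
Let $n\to\infty$ and $\eps\to0$.
\end{proof}

\section{Proofs of the main theorems}\label{se:proofs}

It remains to find the best admissible list.

\begin{proof}[Proof of Theorem \ref{th:infinity}]
For an admissible list, the Cauchy--Schwarz inequality gives
\[
k^2\le\Big(\sum_jd_j\Big)\Big(\sum_j\frac1{d_j}\Big)\le d,
\]
so that $2\le k\le s$. For $d=2,3$ there is no such list, and Proposition \ref{pr:lower} shows that $L$, and hence $\chi$, tends to infinity along every degenerating sequence.

Let $d\ge4$. Since $k\le s$, we have $\max d_j\ge\lceil d/s\rceil=m_d$. Next, add zeros to the list until it has $s$ entries. By the convexity of $x\log x$, moving a unit from an entry to one that is smaller by at least $2$ decreases $\sum d_j\log d_j$. Hence this sum is at least $d\ell_d$.

If $\liminf L(f_\nu)$ is finite, apply Proposition \ref{pr:lower} to a subsequence along which it is a limit. This gives $\liminf L(f_\nu)\ge\ell_d$. The same reasoning applies to $\chi$, since $L\le\chi$.

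Finally, $(e_1,\dots,e_s)$ is itself admissible, because $s\ge2$ and $e_j\ge\lfloor d/s\rfloor\ge s$. For this list, Proposition \ref{pr:upper} provides a degenerating sequence that achieves both bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i): For the list $(m,\dots,m)$ of length $m$, the map \eqref{eq:family} is the map \eqref{eq:fa} with $a=R^{-2}$. Proposition \ref{pr:upper} and \eqref{eq:trivial} give $\chi(f_a)\to\log m$. The infimum is not attained, by (D).

(ii): Here $m_d\ge d/s>\sqrt d$. Suppose that $\chi(f_\nu)\to\frac12\log d$. By Theorem \ref{th:infinity} the sequence does not degenerate, so after conjugation a subsequence converges to some $f\in\Rat_d$. Lower semicontinuity gives $\chi(f)\le\frac12\log d$, contrary to (D). Thus $\chi_d>\frac12\log d$.

The bound $\chi_d\le\log m_d$ follows from Theorem \ref{th:infinity} when $d\ge5$. For $d=2,3$ we have $m_d=d$, and we use $\chi(z^d)=\log d$. If $s^2<d\le s^2+s$, then $m_d=s+1<\sqrt d+1$. If $s^2+s<d\le s^2+2s$, then $\sqrt d>s+\frac12$ and $m_d=s+2<\sqrt d+\frac32$.
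\end{proof}

The same dichotomy decides whether Zdunik's characterization (C) of the Latt\`es maps is stable.

\begin{Corollary}\label{co:zdunik}
If $d$ is not a perfect square, then every sequence in $\Rat_d$ with $L(f_\nu)\to\frac12\log d$ has a subsequence that converges, after conjugation, to a Latt\`es map. If $d$ is a perfect square, there is such a sequence in which every map has a superattracting fixed point.
\end{Corollary}

\begin{proof}
In the first case, convexity gives $\ell_d\ge\log(d/s)>\frac12\log d$. By Theorem \ref{th:infinity} the sequence does not degenerate, and we conclude with (B) and (C). In the second case, use the maps \eqref{eq:fa} and the inequalities $\frac12\log d\le L\le\chi$.
\end{proof}

\section{Examples}

The first example spells out the simplest slow maps. The second shows that the bounds of Theorem \ref{th:infinity} are not monotone in the degree.

\begin{Example}
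For $d=4$ the only admissible list is $(2,2)$. Conjugating \eqref{eq:fa} by $z\mapsto1/z$, we obtain
\[
\chi_4=\lim_{a\to0^+}\chi\Big(z^2+\frac a{z^2}\Big)=\log2.
\]
By (D), given $\eps>0$, for all small $a>0$ every cycle of this quartic map, of any period $n$, has a multiplier of modulus at most $(2+\eps)^n$. By comparison, every quartic polynomial and every quartic Latt\`es map has $\chi\ge\log4$.
\end{Example}

\begin{Example}
The optimal lists in low degrees are as follows.
\[
\begin{array}{c|ccccccc}
d&4&5&6&7&8&9&10\\ \hline
(e_j)&(2,2)&(2,3)&(3,3)&(3,4)&(4,4)&(3,3,3)&(3,3,4)\\
m_d&2&3&3&4&4&3&4
\end{array}
\]
Thus the lower limit at infinity of both $\chi$ and $L$ is $\log4$ in degree $8$, but only $\log3$ in degree $9$.
\end{Example}

\section{Final remarks}

\subsection{Existence of slowest maps} By Theorem \ref{th:infinity} and lower semicontinuity, the infimum $\chi_d$ is attained for $d=2$ and $d=3$. For $d\ge4$, either it is attained or it equals $\log m_d$.

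\subsection{The dimension of the measure of maximal entropy} The Hausdorff dimension of $\mu_f$ is $\log d/L(f)$ \cite{Man88}. A limit of maps with an attracting fixed point has a nonrepelling fixed point, so it is not a Latt\`es map. Corollary \ref{co:zdunik} therefore shows that the supremum of $\dim\mu_f$, over the maps of degree $d$ with an attracting fixed point, equals $2$ if and only if $d$ is a perfect square.

\subsection{The remaining degrees} The strict inequality $\chi_d>\frac12\log d$ in Theorem \ref{th:main}(ii) is obtained by compactness, and our proof gives no explicit lower bound for the difference.

\subsection*{Open problem} Is there a constant $c>0$ such that $e^{\chi_d}\ge\sqrt d+c$ whenever $d$ is not a perfect square? Is $\chi_d=\log m_d$ for all large $d$?

\end{document}
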